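\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Optimal Convergence to Bulk Property on Cayley Tree\\ with Smooth Boundary Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast a smooth boundary condition can make the hopping model on a Cayley tree with $M$ shells converge to the Bethe lattice.
Under the sine-square deformation, the largest error of the correlation functions near the center is at least of order $M^{-2}$.
We prove that a logistic modulation function reduces the error to $O(\theta^{-1}e^{-\theta\sqrt M})$, where $\theta$ is the Fermi momentum measured from the nearer band edge.
The same function works for every coordination number, chemical potential in the band, and temperature.
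The square root in the exponent cannot be improved: at half filling, the smallest ground-state error over all modulation functions is exactly of order $\sqrt M e^{-2\pi\sqrt M}$ when the coordination number is at least three.
\end{abstract}

\section{Introduction}
On a Cayley tree with coordination number $z\ge3$, a finite fraction of the sites lies on the boundary, however large the number $M$ of shells is.
The tree must therefore be distinguished from the Bethe lattice, which has no boundary and defines the bulk quantities~\cite{Baxter}.
Recent ways to recover these quantities from a finite system include closing the tree into a graph with loops~\cite{Lux} and, for the quantum Ising model, tuning a boundary field~\cite{Richelli}.

Another way is the smooth boundary condition (SBC)~\cite{Vekic}, in which the terms of the Hamiltonian at distance $s$ from the center are multiplied by a modulation function $f_s$.
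The standard choice is the sine-square deformation (SSD)~\cite{Gendiar}, which reproduces the periodic ground state of the free-fermion chain~\cite{Hikihara,Katsura}.
In the grand canonical analysis~\cite{HottaShibata}, one fixes $f_s$, scans the chemical potential $\mu$, and reads bulk values at the center.
H.-A.~Hotta~\cite{Hotta} applied this method to the hopping model on the Cayley tree.
For $z=3$ and $M=10,20$, the computed density and bond energy at the center agreed with the Bethe lattice to about $10^{-3}$, and the study of other modulation functions was left as a problem.
To our knowledge, no convergence rate has been proved for SBC on the tree.

In this paper we find the best possible rate.
We show that the error of SSD cannot decay faster than $M^{-2}$ [Eq.~\eqref{res-ssd}].
We then give a modulation function in closed form whose error is $e^{-c\sqrt M}$, for all correlation functions near the center and uniformly in the temperature [Eq.~\eqref{res-main}].
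Finally we prove that this bound is optimal up to the value of $c$, and obtain the exact order of the optimal error at half filling [Eqs.~\eqref{res-sharp} and \eqref{res-temp}].

Our function has an exponential tail like Wilson's chain~\cite{Wilson}, and we use the known equivalence between translation and energy rescaling in such a chain~\cite{Okunishi}.
Errors of the form $e^{-c\sqrt M}$ are familiar from rational approximation~\cite{Newman} and its applications to optimal grids, absorbing layers and impurity models~\cite{Ingerman,Druskin,Bravyi}.
Two things differ here.
A layer built from a rational approximant is fitted to one Green function, hence to one $\mu$, whereas our $f_s$ serves all $\mu$.
Also, lower bounds for rational approximation concern a Green function at all frequencies, whereas ground-state correlations near the center are only finitely many of its integrals.

Section~\ref{sec:model} defines the model and proves the limitation of SSD.
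Section~\ref{sec:logistic} introduces the logistic boundary condition and bounds its error.
Section~\ref{sec:optimal} treats arbitrary modulation functions, and Sec.~\ref{sec:last} summarizes the results.

\section{Deformed Hopping Model on Cayley Tree}\label{sec:model}
We number the shells by $s=0,\dots,M$ and put $b=z-1$.
The Hamiltonian of spinless fermions is $H=\sum_{R,R'}h_{RR'}c_R^\dagger c^{}_{R'}$.
For a site $R$ in shell $s$ and a neighbor $R'$ in shell $s+1$,
\begin{align}
h_{RR}=-\mu f_s,\qquad h_{RR'}=h_{R'R}=-tf_{s+1/2},
\end{align}
and all other elements vanish.
A modulation function is any choice of the weights $f_s,f_{s+1/2}\in[0,1]$.
A superscript $\infty$ denotes the Bethe lattice, where $M=\infty$ and $f\equiv1$.
We set $t=1/\sqrt b$, so that its band is $[-2,2]$.
Unless otherwise stated we assume $|\mu|<2$, and write
\begin{align}
\mu=-2\cos k\quad(0<k<\pi),\qquad \theta=\min(k,\pi-k).
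\end{align}

At temperature $T$ the matrix $P_{RR'}=\langle c_R^\dagger c^{}_{R'}\rangle$ equals $\varphi_T(h)$, where $\varphi_T(E)=1/(1+e^{E/T})$.
The case $T=0$ is defined as the limit $T\to0$.
We call the shells $s\le L$ the core, where $L\ge1$, and define the error
\begin{align}
\E_L(\mu,T)=\max_{R,R'\in\text{core}}\bigl|P_{RR'}-P^\infty_{RR'}\bigr|\le1 .
\end{align}
The density and the bond energy at the center are controlled by $\E_1$.
By Wick's theorem, $\E_L$ controls every fixed observable in the core.
Below, $C$ and $c$ are positive constants that may change from line to line.
They are absolute unless their dependence is shown by subscripts.

We use the standard decomposition of the tree into chains~\cite{Lepetit,Hotta}.
The normalized constant vectors $e_s$ on the shells span the chain of type $0$.
A chain of type $j\ge1$ starts from a unit vector $e_j$ with zero sum, supported on the children of one site in shell $j-1$.
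Its vector $e_{s+1}$ is obtained by copying $e_s/\sqrt b$ from each site to its children.
With orthogonal choices of the starting vectors we get an orthonormal basis.
On each chain, $h$ is tridiagonal with elements $-\mu f_s$ and $-f_{s+1/2}$, except that the bond between $s=0$ and $1$ has an extra factor $\sqrt{z/b}$.
All types occur if $z\ge3$.

Let $D_L$ be the maximum of $|P_{ss'}-P^\infty_{ss'}|$ over all chains and $s,s'\le L$.
For $R$ in shell $s$, the sum of $e_s(R)^2$ over the chains is one.
The Cauchy--Schwarz inequality therefore gives
\begin{align}
\E_L\le D_L\le(\text{number of core sites})\times\E_L .
\label{compare}
\end{align}
On the Bethe lattice all chains of type $j\ge1$ are uniform half-lines.
In terms of the index $l=s-j+1$, their ground-state correlation matrix is
\begin{align}
\Pi_{ll'}=\frac2\pi\int_0^k\sin lq\,\sin l'q\,dq .
\end{align}
In particular, at $\mu=0$,
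\begin{align}
\pi\,(\Pi_{12},\Pi_{23},\Pi_{34},\Pi_{14},\Pi_{25})
=\Bigl(\frac43,\ \frac45,\ \frac87,\ -\frac8{15},\ -\frac4{21}\Bigr).
\label{values}
\end{align}

Now consider SSD for $z\ge3$.
Here $f_s=\cos^2[\pi s/(2M+1)]$ for integer and half-integer $s$.
For $s\le5$ we have $f_s=1-\nu s^2+O(\nu^2)$ with $\nu=\pi^2/(2M+1)^2$.
Let $h[g]$ be the half-line matrix with weights $g(l)$.
It is linear in $g$, and $h[1]$ commutes with $\Pi$.
On the chains of types 1 and 2, the elements $(l,l')=(1,2)$ and $(1,3)$ of the identity $[h,P]=0$ involve only shells $s\le5$.
Hence these elements of both $\nu[h[l^2],\Pi]$ and $\nu[h[(l+1)^2],\Pi]$ are $O(D_5+\nu^2)$.
By subtraction the same holds for $\nu[h[l],\Pi]$.
On the other hand,
\begin{align}
[h[l],\Pi]_{12}&=\mu\Pi_{12}+\Pi_{13}=-\frac2{3\pi}\sin^3k\cos k,\\
[h[l],\Pi]_{13}&=\Pi_{12}+2\Pi_{14}=\frac4{15\pi}\qquad(\mu=0).
\end{align}
One of these is nonzero for every $\mu$ in the band.
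For large $M$ we conclude that
\begin{align}
\E_5(\mu,0)\ge c_{z,\mu}\,M^{-2}\qquad\text{under SSD}.
\label{res-ssd}
\end{align}
The same proof applies to the sinusoidal deformations~\cite{GDLN}, which are fixed powers of the SSD function.

To go further we need the Green function $G(\omega)=(h-i\omega)^{-1}$ for $\omega>0$.
It determines $P$ through the Matsubara formula
\begin{align}
\varphi_T(E)=\frac12-\int\re\frac1{E-i\omega}\,d\sigma_T(\omega).
\label{matsubara}
\end{align}
The measure $\sigma_T$ has mass $2T$ at each of the points $\pi T,3\pi T,\dots$, and $d\sigma_0=d\omega/\pi$.
In all cases $\sigma_T((0,\omega])\le2\omega/\pi$.
For $s\ge1$ let $m_s=G_{ss}$ on a chain that starts at shell $s$.
Then
\begin{align}
-1/m_s=\mu f_s+i\omega+f_{s+1/2}^2m_{s+1},\qquad m_{M+1}=0 .
\label{recursion}
\end{align}
Put $\zeta=\mu+i\omega$.
On the Bethe lattice $m_s$ equals the root $w=e^{-\gamma+iq}$ of $w+1/w=-\zeta$ with $\gamma>0$ and $0<q<\pi$.
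Thus
\begin{align}
\mu=-2\cosh\gamma\cos q,\qquad\omega=2\sinh\gamma\sin q ,
\label{param}
\end{align}
and it follows that
\begin{align}
\theta\le q\le\pi-\theta,\qquad \sin q\ge\tanh\gamma,\qquad
|w^{-1}-w|=|\zeta^2-4|^{1/2}\ge2\sin\theta .
\label{elementary}
\end{align}

Suppose that $f=1$ on all sites and bonds of the core.
The outer shells then enter only through $m=f_{L+1/2}^2m_{L+1}$, or equivalently through the reflection coefficient
\begin{align}
r=\Phi(m),\qquad \Phi(v)=\frac{v-w}{v-w^{-1}} .
\end{align}
On a chain of type $j$, the solution of $(h-i\omega)\psi=0$ that obeys the condition at the inner end is $w^{-s}U_s$, where
\begin{align}
U_s=\lambda_s(1-\alpha_jw^{2s}),\qquad
\alpha_0=\frac{bw^2-1}{b-w^2},\qquad \alpha_j=w^{2-2j}\quad(j\ge1),
\end{align}
with $\lambda_0=\sqrt{b/z}$ and $\lambda_s=1$ otherwise.
Note that $|\alpha_jw^{2s}|\le1$ for $s\ge j$.
The solution that obeys the outer condition is $\lambda_sw^s(1-rw^{2L-2s})$.
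Dividing their product by their Wronskian $(w^{-1}-w)(1-\alpha_jw^{2L}r)$, we obtain for $j\le s\le s'\le L$
\begin{align}
G^\infty_{ss'}=\frac{\lambda_{s'}U_sw^{s'-s}}{w^{-1}-w},\qquad
G_{ss'}-G^\infty_{ss'}=-\frac{U_sU_{s'}w^{2L-s-s'}}{w^{-1}-w}\,\frac r{1-\alpha_jw^{2L}r}.
\label{green}
\end{align}

\section{Logistic Boundary Condition}\label{sec:logistic}
Let $N=M-L\ge1$ be the number of shells outside the core.
We choose
\begin{align}
f_s=\begin{cases}1&(s\le L)\\[1mm]
\dfrac1{1+e^{\kappa(s-L-N/2)}}&(L<s\le M)\end{cases},
\qquad f_{s+1/2}=\sqrt{f_sf_{s+1}} .
\label{logistic}
\end{align}
Our main result is that, for $\kappa=\pi/\sqrt N$,
\begin{align}
\boxed{\ \E_L(\mu,T)\le\frac C\theta\,e^{-\theta\sqrt{M-L}}\ }
\label{res-main}
\end{align}
for all $z\ge2$, $M>L\ge1$, $|\mu|<2$ and $T\ge0$, with an absolute constant $C$.

We carry out the proof for general $0<\kappa\le\pi/4$ and $N\ge2$.
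Define
\begin{align}
\delta=e^{-\kappa N/2},\qquad \eta(\vartheta)=e^{-\pi\vartheta/\kappa}+\vartheta^{-3/2}\delta .
\end{align}
We first show that, whenever $0<\vartheta\le q\le\pi-\vartheta$,
\begin{align}
|r|\le C_1\left[\frac{\eta(\vartheta)}{1+\omega^2}+\frac{\eta(\vartheta)^2}{\omega^2}\right]
\label{reflection}
\end{align}
with an absolute constant $C_1$.

Because the bond weights are geometric means, $\tilde m_l=f_{L+l}m_{L+l}$ satisfies
\begin{align}
-1/\tilde m_l=\zeta+i\omega\delta e^{\kappa l}+\tilde m_{l+1},\qquad \tilde m_{N+1}=0,\qquad m=\tilde m_1 .
\label{absorber}
\end{align}
This describes a uniform chain with an exponentially growing absorbing potential.
For $\omega\ge2$ we iterate the identity
$\tilde m_l-w=\tilde m_lw\,(i\omega\delta e^{\kappa l}+\tilde m_{l+1}-w)$.
Since $|\tilde m_l|,|w|\le1/\omega$, $e^\kappa<3$ and $4^{-N}\le\delta$, we get
\begin{align}
|m-w|\le\delta\sum_{l=1}^N\omega^{1-2l}e^{\kappa l}+\omega^{-2N-1}\le C\delta/\omega .
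\end{align}
Together with $|m-w^{-1}|\ge\omega$, this gives Eq.~\eqref{reflection} for $\omega\ge2$.

Next let $\omega\le2$, so that $e^\gamma\le|\zeta|+1<4$.
We shift the potential by a complex distance, as in the theory of reflection above a barrier~\cite{Pokrovskii}.
For $|\im y|<\pi/2$ define
\begin{align}
A_y(v)=-\frac1{\zeta+i\omega\delta e^y+v},\qquad
m(y)=A_{y+\kappa}\circ A_{y+2\kappa}\circ\dots\circ A_{y+N\kappa}(0),
\end{align}
and $r(y)=\Phi(m(y))$, so that $r(0)=r$.
Each $A_y$ maps the closed upper half-plane into the open one.
There, by Eq.~\eqref{elementary},
\begin{align}
|\Phi(v)|\le1+\frac{|w^{-1}-w|}{|\im w^{-1}|}
=1+\frac{2\sqrt{\sinh^2\gamma+\sin^2q}}{e^\gamma\sin q}\le1+2\sqrt2<4 .
\end{align}
Hence $r(y)$ is analytic in the strip and $|r(y)|<4$.

We claim that $r(y)$ is close to $w^2r(y+\kappa)$.
The map $A_{-\infty}(v)=-1/(\zeta+v)$ satisfies $\Phi\circ A_{-\infty}=w^2\Phi$, so we have to compare $m(y)$ with $A_{-\infty}(m(y+\kappa))$.
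We use the metric $\dist(v,v')=|v-v'|/|v-\overline{v'}|$ on the upper half-plane.
By the Schwarz--Pick lemma, analytic self-maps do not increase it, and $|\Phi(v)-\Phi(v')|\le8\dist(v,v')$.

Take $y=-\kappa/2+i\tau$.
The two continued fractions differ in two places.
At the first site, a term of modulus $\omega\delta e^{\kappa/2}$ is removed from a denominator whose imaginary part is at least $\omega$.
This changes the result by at most $\delta e^{\kappa/2}/2$ in the metric.
At site $N$, the term $A_{y+(N+1)\kappa}(0)$ is added.
Its modulus is at most $\delta e^{-\kappa/2}/(\omega\cos\tau)$, and the denominator there has imaginary part at least $\omega\delta^{-1}e^{-\kappa/2}\cos\tau$.
This changes the result by at most $\delta^2/(2\omega^2\cos^2\tau)$.
Therefore
\begin{align}
|w^2r(y+\kappa)-r(y)|\le C\left(\delta+\frac{\delta^2}{\omega^2\cos^2\tau}\right).
\label{quasi}
\end{align}

Now we integrate $Q(y)r(y)$ around the rectangle $|\re y|\le\kappa/2$, $|\im y|\le\pi/2-\kappa$, where
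\begin{align}
Q(y)=\frac\pi\kappa\,\frac{\exp\{[-2\gamma+i(2q-\pi)]\,y/\kappa\}}{\sin(\pi y/\kappa)} .
\end{align}
The only pole inside is $y=0$, with residue $r$.
On the contour, $|\sin(\pi y/\kappa)|\ge ce^{\pi|\im y|/\kappa}$.
Since $|2q-\pi|\le\pi-2\vartheta$, it follows that
$|Q(y)|\le C\kappa^{-1}e^{-2\vartheta|\im y|/\kappa}$.
The horizontal sides thus contribute at most $Ce^{-\pi\vartheta/\kappa}$.
Because $Q(y+\kappa)=w^2Q(y)$, the vertical sides combine into the integral of $Q(y)[w^2r(y+\kappa)-r(y)]$ over the left side.
There we use Eq.~\eqref{quasi} and $1/\cos\tau\le2(1+|\tau|/\kappa)$.
The result is
\begin{align}
|r|\le C\left(e^{-\pi\vartheta/\kappa}+\frac\delta\vartheta+\frac{\delta^2}{\vartheta^3\omega^2}\right),
\end{align}
which completes the proof of Eq.~\eqref{reflection}.

We turn to the correlation functions.
Put $\eta=\eta(\theta)$, suppose $\eta\le1/(4C_1)$, and let $\omega_0=2\sqrt{C_1}\,\eta$.
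For $\omega\ge\omega_0$ we have $|r|\le1/2$, and Eq.~\eqref{green} gives
\begin{align}
|G_{ss'}-G_{ss'}^\infty|\le C|r|/\theta,\qquad |G_{ss}|,\ |G^\infty_{ss}|\le C/\theta .
\label{gbound}
\end{align}
In the integrand of Eq.~\eqref{matsubara} we replace $\omega$ by $\hat\omega=\max(\omega,\omega_0)$.
This changes $\varphi_T$ by a function $\chi$ with
\begin{align}
|\chi(E)|\le\frac{\omega_0^2}{E^2+\omega_0^2}\int\frac{|E|\,d\sigma_T}{E^2+\omega^2}
\le\frac{\omega_0}2\im\frac1{E-i\omega_0} .
\end{align}
By the spectral theorem, the Cauchy--Schwarz inequality and Eq.~\eqref{gbound}, the core elements of $\chi(h)$ and $\chi(h^\infty)$ are at most $C\omega_0/\theta$.
The remaining integrand is bounded by a nonincreasing function of $\omega$, so we may replace $d\sigma_T$ by $2d\omega/\pi$.
We arrive at
\begin{align}
\E_L(\mu,T)\le\frac C\theta\left[\omega_0+\int_0^\infty\left(\frac\eta{1+\hat\omega^2}+\frac{\eta^2}{\hat\omega^2}\right)d\omega\right]
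\le\frac{C\eta(\theta)}\theta .
\label{general}
\end{align}
If $\eta>1/(4C_1)$, the final bound holds because $\E_L\le1$.

Finally let $\kappa=\pi/\sqrt N$.
Equation~\eqref{res-main} is trivial unless $N\ge16$ and $\theta\sqrt N\ge1$.
In that case $\theta^{-3/2}e^{-\pi\sqrt N/2}\le Ce^{-\theta\sqrt N}$, as is seen by treating $\theta\ge\pi/4$ and $\theta<\pi/4$ separately.
Thus Eq.~\eqref{general} proves Eq.~\eqref{res-main}.

The bound \eqref{res-main} gives no information in a shrinking neighborhood of the band edges.
A broader profile improves on the order $M^{-2}$ there as well.
For $z\ge3$, large $N$ and $\kappa=11(\ln N)/N$, we have
\begin{align}
\sup_{\mu\in\mathbb R}\E_L(\mu,0)\le C_{z,L}\,\frac{(\ln N)^6}{N^3}.
\label{res-uniform}
\end{align}
To prove this, we may take $\mu\le0$ by particle-hole symmetry.
Write $h=F^{1/2}(h_0-\mu)F^{1/2}$, where $F$ is the diagonal matrix of site weights and $h_0$ is the undeformed hopping matrix, with $\|h_0\|<2$.
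For $\mu\le-2$ both systems are empty and the error is zero.
Let $\theta_0=2\kappa\ln N$, so that $\eta(\theta_0)\le2N^{-4}$.
For $\theta\ge\theta_0$, Eq.~\eqref{general} gives $\E_L\le CN^{-3}$.

For $\theta<\theta_0$ we use the single frequency $\omega_1=8\theta_0^2$.
Since $h\ge-(\mu+2)\ge-\omega_1$, we have
\begin{align}
0\le P_{ss}\le2\omega_1\im G_{ss}(\omega_1).
\label{edge}
\end{align}
Equations~\eqref{param} and \eqref{elementary} give $\omega_1\le8\sin^2q$, so Eq.~\eqref{reflection} applies with $\vartheta=\theta_0$ and yields $|r|\le1/2$.
The identities $(w-1)^2=-w(\zeta+2)$ and $m-w=(w-w^{-1})r/(1-r)$ then show that $(\zeta,m)=(-2,1)+O(\theta_0)$.
The core block of $G$ is the inverse of a finite matrix that is affine in $(\zeta,m)$ and real at $(-2,1)$.
At that point a null vector would have to be constant for $s\ge1$.
This is impossible for $j\ge1$, and requires $z/b=2$ for $j=0$.
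The matrix is therefore invertible, and $\im G_{ss}\le C_{z,L}\theta_0$.
Equation~\eqref{edge} gives $|P_{ss'}|\le(P_{ss}P_{s's'})^{1/2}\le C_{z,L}\theta_0^3$.
The same argument bounds $P^\infty$, and Eq.~\eqref{res-uniform} follows.

\section{Optimal Smooth Boundary Condition}\label{sec:optimal}
We now allow arbitrary weights, which need not be smooth or monotonic.
Since their number grows with $M$, one might expect that a fixed set of observables can be fitted exactly.
At half filling this is false.
For $z\ge3$, $L\ge5$ and all sufficiently large $M$,
\begin{align}
\boxed{\ c_z\sqrt M\,e^{-2\pi\sqrt M}\le\inf_f\E_L(0,0)\le C_{z,L}\sqrt M\,e^{-2\pi\sqrt M}.\ }
\label{res-sharp}
\end{align}
For $0<|\mu|<2$, every modulation function, even one that depends on $\mu$, satisfies
\begin{align}
\sup_{T\ge0}\E_1(\mu,T)\ge c_{z,\mu}\,e^{-20\pi\sqrt M}.
\label{res-temp}
\end{align}
Thus the square root in Eq.~\eqref{res-main} is optimal at every $\mu$ in the band.

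Both lower bounds use an integral form of Newman's inequality~\cite{Newman}, of a type known from optimal quadrature~\cite{Andersson}.
If $Y(x)$ is a real even rational function of degree less than $n$, and $B=(x-Y)/(x+Y)$, then
\begin{align}
\int_0^1x\min(1,B^2)\,dx\ge\pi\sqrt n\,e^{-2\pi\sqrt n}.
\label{newman}
\end{align}
Indeed, since $Y$ is even, $|B|$ is a product of at most $n$ factors $|x-\xi|/|x+\xi|$ with $\xi\in\mathbb C$.
For $x>0$ each factor is at least $\bigl|x-|\xi|\bigr|/(x+|\xi|)$, and
$\int_0^\infty\ln\bigl|\frac{x+1}{x-1}\bigr|\frac{dx}x=\pi^2/2$.
Hence $\ell(\tau)=-\ln\min(1,|B(e^{-\tau})|)$ has integral at most $n\pi^2/2$.
By Jensen's inequality, the left side of Eq.~\eqref{newman} is at least
$\int_0^\Lambda e^{-2\tau-2\ell}d\tau\ge\Lambda e^{-\Lambda-n\pi^2/\Lambda}$.
We take $\Lambda=\pi\sqrt n$.
In the rest of this section $x$ stands for $\tanh\gamma$.

\paragraph{Lower bound at half filling.}
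Let $\mu=T=0$ and $a_s=f_{s+1/2}$.
Let $D\le D_5$ be the largest error among the chain elements with $s,s'\le5$ and $s+s'$ odd.
We may assume that $D$ is smaller than a suitable absolute constant.
Then $a_1\neq0$, because otherwise $P_{12}=0$.
A common factor in the weights does not change $P$, so we normalize $\max(a_1,\dots,a_4)=1$.

We first show that the weights are nearly flat.
Take the $(1,3)$ element of $[h,P]=0$ on the chains of types 1 and 2, and the $(2,4)$ element on type 1, in the index $l$.
With Eq.~\eqref{values} and $d_s=a_{s+1}-a_s$, they read
\begin{align}
2d_2-3d_1=O(D),\qquad 2d_3-3d_2=O(D),\qquad 14d_1-16d_2+5d_3=O(D).
\end{align}
The determinant of this system is $5$.
Hence $a_s=1+O(D)$ for $s=1,\dots,4$.

Next we construct a combination of correlations in which errors at different frequencies cannot cancel.
At $\mu=0$ we have $w=iu$ with $u=e^{-\gamma}$ and $\omega=u^{-1}-u$.
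Also $m_s=ig_s$ with $g_s=1/(\omega+a_s^2g_{s+1})>0$.
On a chain of type $j\ge1$, $G_{js}=m_j\prod_{l=j}^{s-1}a_lm_{l+1}$.
Showing the type by a superscript and the shells by subscripts, we get
\begin{align}
\pi\bigl(P^{(1)}_{12}+P^{(3)}_{34}-P^{(2)}_{25}\bigr)
=\int_0^\infty\bigl(a_1g_1g_2+a_3g_3g_4+a_2a_3a_4\,g_2g_3g_4g_5\bigr)\,d\omega .
\label{witness}
\end{align}
This differs by $O(D)$ from its Bethe-lattice value $16/5$.
Now replace $a_1,\dots,a_4$ by $1$.
Each $g_s$ changes by a factor $1+O(D)$, uniformly in $\omega$.
Since all terms are positive, the integral changes by $O(D)$.

After this replacement, the recursion expresses the integrand through $v=1/g_2$ as
\begin{align}
J(v)=\frac1{1+\omega v}-\omega v+2(1+\omega^2)-\frac{\omega(2+\omega^2)}v .
\end{align}
The Bethe lattice corresponds to $v=1/u$, and this is the maximum of $J$ at every frequency.
In fact, using $1+\omega/u=u^{-2}$ and $2+\omega^2=u^2+u^{-2}$, we find
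\begin{align}
J(1/u)-J(v)&=(uv-1)^2\left[\frac{\omega(2+\omega^2)}v-\frac{\omega^2u^2}{1+\omega v}\right]\notag\\
&\ge\omega\,\frac{(g_2-u)^2}{g_2}\ge4\omega B^2,\qquad B=\frac{g_2-u}{g_2+u^{-1}} .
\end{align}
Therefore $\int_0^\infty\omega B^2d\omega\le CD$.

Since $u^{\pm1}=\frac\omega2(x^{-1}\mp1)$, we have $B=(x-Y)/(x+Y)$ with $Y=1/(1+2g_2/\omega)$.
The chain of type 2 has $M-1$ sites and a symmetric spectrum.
Thus $g_2/\omega$ is a sum of at most $M/2$ terms proportional to $1/(E^2+\omega^2)$.
As $\omega^2=4x^2/(1-x^2)$, the function $Y$ is even and rational in $x$, of degree at most $M$, and $\omega\,d\omega\ge4x\,dx$.
Equation~\eqref{newman} with $n=M+1$ gives $D\ge c\sqrt Me^{-2\pi\sqrt M}$.
With Eq.~\eqref{compare}, this is the lower bound in Eq.~\eqref{res-sharp}.

This bound is not caused by the degeneracy at $\mu=0$.
The projector on the zero modes has no elements between the two sublattices, and only such elements were used.
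For positive site weights, the bound therefore persists as $\mu\to0$ through values with a unique ground state.

\paragraph{Upper bound at half filling.}
We keep the core flat and prescribe $r$.
Put $p=w^2$.
Let $S(p)$ be a real Blaschke product of degree $d\le N-1$, that is, a real rational function that is analytic for $|p|\le1$ and has modulus one for $|p|=1$.
Schur's algorithm
\begin{align}
S_l=\frac{\beta_l+pS_{l+1}}{1+\beta_lpS_{l+1}},\qquad S_0=S,\qquad\beta_l=S_l(0),
\label{schur}
\end{align}
gives $\beta_0,\dots,\beta_{d-1}\in(-1,1)$ and ends with $S_d=\beta_d=\pm1$.
By substitution, the functions $v_l=w(1-S_l)/(1-pS_l)$ satisfy
\begin{align}
v_l=-\frac{1-\beta_l}{i\omega+(1+\beta_l)v_{l+1}}\quad(l<d),\qquad v_d=-\frac{1-\beta_d}{i\omega}.
\end{align}
Following the Geronimus relations~\cite{Simon}, we choose
\begin{align}
f_{L+l+1/2}^2=(1+\beta_{l-1})(1-\beta_l)\qquad(0\le l\le d,\quad\beta_{-1}=0),
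\end{align}
and set any later bond weights to zero.
Comparison with Eq.~\eqref{recursion} gives $m=v_0$, that is, $r=pS$.
The weights are at most $2$, and dividing all of them by $2$ at the end does not change $P$.

We insert Eq.~\eqref{green} into Eq.~\eqref{matsubara}.
Since $r$, $\alpha_j$ and $U_s$ are real, the error vanishes for even $s+s'$.
For odd $s+s'$,
\begin{align}
P_{ss'}-P^\infty_{ss'}=\pm\frac1\pi\int_0^1U_sU_{s'}u^{2L-s-s'-1}
\left(r+\frac{\alpha_jw^{2L}r^2}{1-\alpha_jw^{2L}r}\right)du .
\label{split}
\end{align}
At $u=1$ the number $\alpha_jw^{2s}$ is $\pm1$ and alternates with $s$, so $U_sU_{s'}$ vanishes there.
Hence $|U_sU_{s'}|\le C_{z,L}\,x$.
Using $r^2=u^4S^2$ and $u|du|\le|dx|$, we bound the contribution of the second term by
\begin{align}
C_{z,L}\int_0^1\frac{xS^2}{1-|S|}\,dx .
\label{quadratic}
\end{align}
The first term defines at most $K=(L+1)^3$ real linear functionals of $S$.
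We shall make Eq.~\eqref{quadratic} small and all these functionals zero.

Ganelius' lemma~\cite{Ganelius}, in the form proved in Ref.~\cite{Tanaka}, states that for large $n$ there are $\xi_1,\dots,\xi_n>0$ such that
\begin{align}
x\prod_{i=1}^n\left|\frac{x-\xi_i}{x+\xi_i}\right|\le C_2e^{-\pi\sqrt n}\qquad(0\le x\le1),
\end{align}
with $C_2$ independent of $n$.
Take $n=N-K-2$ and $\xi_0=2C_2e^{-\pi\sqrt n}$, and set
\begin{align}
S=\Theta(p)\prod_{i=0}^n\frac{x-\xi_i}{x+\xi_i},\qquad x=\frac{1+p}{1-p},
\end{align}
where $\Theta$ is a real Blaschke product of degree at most $K$.
Then $S$ is a real Blaschke product of degree at most $N-1$.
For $x\ge\xi_0$ we have $|S|\le\xi_0/(2x)\le1/2$.
For $x\le\xi_0$ the factor $i=0$ gives $1-|S|\ge x/\xi_0$.
For every $\Theta$, the integral in Eq.~\eqref{quadratic} is thus at most
\begin{align}
\xi_0^2+\tfrac12\xi_0^2\ln(1/\xi_0)\le C_L\sqrt M\,e^{-2\pi\sqrt M}.
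\end{align}

We choose $\Theta$ by an antipodal argument of the kind used by Fisher and Micchelli~\cite{Fisher}.
For $\beta'=(\beta'_0,\dots,\beta'_K)$ on the surface of the cube $[-1,1]^{K+1}$, run the recursion \eqref{schur} backward from the constant $\beta'_K$, and call the result $\Theta_{\beta'}$.
Some $\beta'_l$ equals $\pm1$, so $\Theta_{\beta'}$ is a real Blaschke product of degree at most $K$.
For each $|p|<1$ it is bounded, continuous and odd in $\beta'$.
The linear functionals therefore define a continuous odd map from a $K$-sphere to $\mathbb R^K$.
By the Borsuk--Ulam theorem this map has a zero.
For that choice the first term of Eq.~\eqref{split} drops out of every element, and Eq.~\eqref{res-sharp} is proved.

\paragraph{Lower bound at other fillings.}
Let $0<|\mu|<2$, and now put $D=\sup_TD_1$ and $\Delta(\omega)=\re(m_1-w)$.
On a chain of type 1 we have $\|h\|\le4$, so $|\Delta|\le8/\omega^2$.
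By Eq.~\eqref{matsubara} at $T=\omega/\pi$, the sum $\Sigma(\omega)=\sum_{n=1,3,\dots}\Delta(n\omega)$ obeys
\begin{align}
|\Sigma(\omega)|\le\min\left(\frac{\pi D}{2\omega},\frac{\pi^2}{\omega^2}\right)\le C\sqrt D\,\omega^{-3/2}.
\end{align}
M\"obius inversion writes $\Delta(\omega)$ as a sum of $\Sigma(n\omega)$ over odd $n$ with coefficients $0,\pm1$; the double series converges absolutely.
Hence $|\Delta|\le C\sqrt D\,\omega^{-3/2}$.
Equation~\eqref{param} gives
\begin{align}
\re w=-\frac\mu2(1-x),\qquad\omega^2=\frac{4x^2}{1-x^2}-\mu^2x^2\ge4x^2\sin^2\theta .
\end{align}
Since $\re m_1$ is rational in $\omega^2$ of degree at most $M$, the function $Y=1+(2/\mu)\re m_1$ is even and rational in $x$, of degree at most $4M$.
It satisfies $Y-x=2\Delta/\mu$.
For $B=(x-Y)/(x+Y)$ we then have
\begin{align}
\min(1,|B|)\le|Y-x|/x\le C_\mu\sqrt D\,x^{-5/2}.
\end{align}
Thus $x\min(1,B^2)\le x\min(1,|B|)^{2/5}\le C_\mu D^{1/5}$.
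Equation~\eqref{newman} with $n=4M+1$ and Eq.~\eqref{compare} prove Eq.~\eqref{res-temp}.

\section{Conclusion}\label{sec:last}
For $z\ge3$, SSD needs at least of order $\varepsilon^{-1/2}$ shells to reproduce all ground-state correlations in the first five shells with accuracy $\varepsilon$.
At any fixed $\mu$ in the band, the logistic function \eqref{logistic} needs only $O(\ln^2\varepsilon^{-1})$ shells outside the observed region, whatever the size of that region and the temperature.
No modulation function improves this order uniformly in the temperature.
For the ground state at half filling, the smallest sufficient number of shells is asymptotically $(\ln\varepsilon^{-1})^2/(4\pi^2)$.

These comparisons are asymptotic.
We have not optimized the prefactors, and we do not claim that the logistic function is more accurate than SSD at $M=10$ or $20$.
It remains open to find the best constant in the exponent for a function that is independent of $\mu$, and to extend the bounds to interacting fermions.

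\end{document}
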